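# A short proof of the Thomas–Fermi limit for the attractive Fermi gas in one and two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamet derived a local Thomas–Fermi theory for the ground-state energy and the ground states of trapped fermions with a short-range attraction, in dimensions $d=1,2$. We give an elementary proof. Neumann bracketing bounds the Hamiltonian below by the Thomas–Fermi functional of the histogram of the particle positions. This reduces the problem to minimizing a polynomial in one variable. The same bound yields strong $L^1$ convergence of all Husimi functions, with no de Finetti theorem. Two complements extend the scaling range from $\beta<1/(d(d+1))$ to $\beta<1/d$ and treat an added repulsion.

## 1. Introduction

### The theorem

Let $d\in\{1,2\}$, $\hbar=N^{-1/d}$ and $w_N=N^{d\beta}w(N^\beta\,\cdot)$. Consider
$$
H_N=T+\sum_{j=1}^N V(x_j)-W,\qquad T=-\hbar^2\sum_{j=1}^N\Delta_j,\qquad W=\frac1N\sum_{j<k}w_N(x_j-x_k).
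$$
A *state* is a normalized antisymmetric $\Psi\in H^1(\mathbb R^{dN})$, and $\langle\cdot\rangle$ denotes the expectation in it. Let $E(N)=\inf\langle H_N\rangle$. Since $|\Psi|^2$ is symmetric, we may replace $w$ by its even part, and we do so.

Set
$$
q=1+\frac2d,\qquad c_1=\pi,\quad c_2=\sqrt{4\pi},\qquad c=\frac{c_d^2}{q},\qquad I=\frac12\int w .
$$
Thus $c=\pi^2/3$ for $d=1$ and $c=2\pi$ for $d=2$. The Thomas–Fermi problem is
$$
\mathcal E[\rho]=\int\big(c\rho^q-I\rho^2+V\rho\big),\qquad
E^{\rm TF}=\inf\Big\{\mathcal E[\rho]:\ 0\le\rho\in L^1\cap L^q,\ \int\rho=1\Big\}.
$$

On phase space write $z=(x,p)$ and $dz=(2\pi)^{-d}dx\,dp$. Fix a real $f\in C_c^\infty(\mathbb R^d)$ with $\|f\|_2=1$, and any widths $b=b_N$ with $\hbar\ll b\ll1$. The coherent states and the Husimi functions of a state $\Psi_N$ are
$$
f_z(y)=b^{-d/2}f\Big(\frac{y-x}{b}\Big)e^{ip\cdot y/\hbar},\qquad
m_N^{(k)}(z_1,\dots,z_k)=\|\mathfrak a(f_{z_k})\cdots\mathfrak a(f_{z_1})\Psi_N\|^2,
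$$
where $\mathfrak a$ is the fermionic annihilation operator. This is the definition in [G], with $\hbar_x=b^2$.

Throughout we assume:

**(H)** $V$ is continuous and tends to $+\infty$ at infinity; $0\le w\in L^1\cap L^\infty$; and $I<c$ if $d=2$.

**Theorem 1.** *Let $w$ be Lipschitz and $0<\beta<\frac1{d(d+1)}$.*

*(a) $E(N)/N\to E^{\rm TF}$.*

*(b) If $d=1$ and $I>0$, assume also that the level sets of $V$ have measure zero. Then $\mathcal E$ has a unique minimizer $\rho_*$. Put*
$$
p_F=c_d\,\rho_*^{1/d},\qquad A=\{(x,p):|p|<p_F(x)\}.
$$
*For any states $\Psi_N$ with $\langle H_N\rangle=E(N)+o(N)$, and every $k\ge 1$,*
$$
m_N^{(k)}\to\mathbf 1_A^{\otimes k}\quad\text{in }L^1(\mathbb R^{2dk}).
$$

This contains Gamet's main results [G, Theorems 1.8 and 1.17], under weaker hypotheses on $V$ and $w$. To compare the statements, recall the bathtub principle. If $0\le m\le1$ and $\rho_m=(2\pi)^{-d}\int m\,dp$, then
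$$
\int|p|^2m\,dz\ge c\int\rho_m^q, \tag{1}
$$
with equality for $m=\mathbf 1\{|p|<c_d\rho_m(x)^{1/d}\}$. So $E^{\rm TF}$ is also the infimum of the Vlasov energy $\int(|p|^2+V)m\,dz-I\int\rho_m^2$ over such $m$ of mass one, and $\mathbf 1_A$ attains it. The conclusion in [G] is weak convergence, along a subsequence, to a mixture of Vlasov minimizers. Part (b) gives strong convergence of the whole sequence to a single minimizer.

**The value of $c$.** The Thomas–Fermi constants are printed in [G] as $\pi^2$ and $8\pi$. They must be read as $\pi^2/3$ and $2\pi$, the values that follow from the Vlasov formulation in [G, Remark 1.4]. For example, $d=1$, $V=x^2$, $w=0$ gives $E(N)=N$ and $E^{\rm TF}=\sqrt{3c}/\pi$. The same correction applies to the condition $I<c$: for $d=2$ and $I>2\pi$, the upper bound of Section 4 applied to concentrating densities gives $E(N)/N\to-\infty$.

### Previous work

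Fournais, Lewin and Solovej [FLS] treated $\beta=0$ for interactions of either sign. Lewin, Madsen and Triay [LMT] treated $0<\beta<1/d$ for repulsive interactions of positive type, at positive temperature.

For attraction with $\beta>0$, the only proof I know is Gamet's, which builds on Girardot and Rougerie [GR]. Its lower bound uses Lieb–Thirring a priori estimates, a semiclassical approximation of the two-body energy, the Diaconis–Freedman theorem, and a large-deviation bound on violations of the Pauli principle. Its upper bound uses Lieb's variational principle. The convergence of states uses relaxed functionals and a Fatou lemma for measures on a space of measures.

### What is new

The proof of Theorem 1, in Sections 2–5, uses none of these tools. It rests on three observations.

1. The Pauli principle can be used in position space, cube by cube, through the eigenvalues of a cube. After that, the attraction is controlled by $2nn'\le n^2+n'^2$.
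2. The functional $\mathcal E$ can be minimized pointwise, even when it is not convex. This gives existence and uniqueness. Uniqueness for $d=1$ was not expected in [G, Remark 1.20].
3. The limit is an indicator function, so one-body convergence implies $k$-body convergence.

The techniques are classical. The cell method goes back to Lebowitz and Penrose [LP], Lieb [L], and Hertel and Thirring [HT]. Bracketing, and perturbing the Hamiltonian to identify the density, appear in Lieb and Simon [LS]. Cárdenas [C] used an indicator limit to upgrade weak convergence of Husimi functions to strong convergence. The contribution here is a combination of these ideas that suffices for the attractive problem.

Sections 6 and 7 are not needed for Theorem 1. Section 6 proves its conclusions for all $\beta<1/d$ under the hypotheses of [G]. Section 7 concerns the extension to mixed interactions stated in [G, Theorem 1.25]. We prove it for $d=2$ and for pure repulsion in $d=1$, and show that the general one-dimensional statement is false.

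## 2. Minimizing pointwise

Let $a>0$, with $a>I$ if $d=2$. For $u\in\mathbb R$ define
$$
G(a,u)=\min_{t\ge0}\,(at^q-It^2+ut),
$$
and let $\theta(a,u)$ be the smallest minimizer.

For $d=2$, put $\tau=0$. Then $\theta(a,u)=(-u)_+/(2(a-I))$.

For $d=1$, put $\tau=I/(2a)$. The polynomial equals $at(t-\tau)^2+(u-a\tau^2)t$. It is nonnegative if $u\ge a\tau^2$. Otherwise its minimum is negative and is attained only at the larger critical point. Hence
$$
\theta(a,u)=\frac{I+\sqrt{I^2-3au}}{3a}\quad(u<a\tau^2),\qquad \theta(a,u)=0\quad(u\ge a\tau^2).
$$

These formulas show the following in both dimensions.

- $G$ is continuous, and $G=\theta=0$ for $u\ge a\tau^2$.
- For $u=a\tau^2$ the minimizers are $0$ and $\tau$. For other $u$ the minimizer is unique.
- $\theta$ is locally bounded, nonincreasing in $u$, and continuous wherever the minimizer is unique.

Now take $a=c$. The function $Z(\lambda)=\int\theta(c,V-\lambda)$ is finite, nondecreasing and left-continuous, with limits $0$ and $\infty$ at $\mp\infty$. Its jump at $\lambda$ is $\tau\,|\{V-\lambda=c\tau^2\}|$. Choose $\lambda$ with $Z(\lambda)\le1\le Z(\lambda+)$. Then for a suitable set $B\subset\{V-\lambda=c\tau^2\}$,
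$$
\rho_*=\theta(c,V-\lambda)+\tau\mathbf 1_B
$$
is a bounded probability density with compact support.

Every admissible $\rho$ satisfies
$$
\mathcal E[\rho]-\lambda=\int\big(c\rho^q-I\rho^2+(V-\lambda)\rho\big)\ge\int G(c,V-\lambda).
$$
Equality holds exactly when $\rho(x)$ minimizes the integrand for almost every $x$, as $\rho_*$ does. Therefore
$$
E^{\rm TF}=\mathcal E[\rho_*]=\lambda+\int G(c,V-\lambda). \tag{2}
$$
Under the hypothesis of Theorem 1(b), the pointwise minimizer is unique almost everywhere. So $\rho_*=\theta(c,V-\lambda)$ is then the only minimizer.

## 3. The lower bound

The Neumann eigenvalues of the unit cube are $\pi^2|\nu|^2$ with $\nu\in\{0,1,\dots\}^d$. The Dirichlet eigenvalues are those with $\nu\in\{1,2,\dots\}^d$. Comparing the number of lattice points in a ball with its volume shows, in both cases, that the $j$-th eigenvalue is asymptotic to $c_d^2j^{2/d}$. Thus
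$$
\text{the sum of the first $n$ eigenvalues is }(c+o(1))\,n^q. \tag{3}
$$
In particular, for each $\varepsilon>0$ the Neumann sum $S_n$ satisfies $S_n\ge(c-\varepsilon)n^q-C_\varepsilon n$ for all $n\ge0$.

Tile $\mathbb R^d$ by the cubes $Q_\alpha=\ell(\alpha+[0,1)^d)$, $\alpha\in\mathbb Z^d$. For a configuration $X=(x_1,\dots,x_N)$, let $n_\alpha$ be the number of particles in $Q_\alpha$. The *histogram* of $X$ is the probability density
$$
\rho_X=\sum_\alpha\frac{n_\alpha}{N\ell^d}\,\mathbf 1_{Q_\alpha}.
$$
Functions of $X$ act as multiplication operators.

**Kinetic energy.** The cells $Q_{\alpha_1}\times\dots\times Q_{\alpha_N}$ tile $\mathbb R^{dN}$, and the numbers $n_\alpha$ are constant on each cell. Expand the restriction of a state $\Psi$ to a cell in products of Neumann eigenfunctions. By antisymmetry, a product has coefficient zero if two particles in the same cube carry the same eigenfunction. Hence
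$$
\int_{\rm cell}|\nabla\Psi|^2\ge\ell^{-2}\sum_\alpha S_{n_\alpha}\int_{\rm cell}|\Psi|^2 .
$$
Sum over the cells. Since $\sum n_\alpha=N$ and $\hbar^2\ell^{-2}N^{-1}\sum n_\alpha^q=\int\rho_X^q$, we obtain
$$
\frac{\langle T\rangle}N\ge(c-\varepsilon)\Big\langle\int\rho_X^q\Big\rangle-C_\varepsilon\frac{\hbar^2}{\ell^2}. \tag{4}
$$

**Interaction.** Suppose that numbers $M_\alpha\ge0$ and $\eta\ge0$ satisfy
$$
w_N(x-y)\le M_{\alpha-\alpha'}+\eta\qquad(x\in Q_\alpha,\ y\in Q_{\alpha'}).
$$
Then $2n_\alpha n_{\alpha'}\le n_\alpha^2+n_{\alpha'}^2$ gives
$$
\frac WN\le\frac1{2N^2}\sum_{\alpha,\alpha'}M_{\alpha-\alpha'}n_\alpha n_{\alpha'}+\eta
\le\frac12\Big(\ell^d\sum_\alpha M_\alpha\Big)\int\rho_X^2+\eta. \tag{5}
$$
Let $M_\alpha$ be the average of $w_N$ over $Q_\alpha$, so that $\ell^d\sum M_\alpha=2I$. The point $x-y$ is within distance $2\sqrt d\,\ell$ of every point of $Q_{\alpha-\alpha'}$. We can therefore take $\eta=2\sqrt d\,\ell N^{(d+1)\beta}\operatorname{Lip}(w)$.

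Since $\beta<\frac1{d(d+1)}$, we can choose $\ell$ with
$$
\hbar\ll\ell\ll N^{-(d+1)\beta}.
$$
Then the last term of (4) tends to zero, and, uniformly in $X$,
$$
\frac WN\le I\int\rho_X^2+o(1). \tag{6}
$$

**Proposition 2.** *Let $\kappa>0$, with $\kappa c>I$ if $d=2$. Let $U$ be continuous and tend to $+\infty$ at infinity. For any sequence of states,*
$$
\liminf_{N\to\infty}\frac1N\Big\langle\kappa T+\sum_jU(x_j)-W\Big\rangle\ge\int G(\kappa c,U(x))\,dx .
$$

*Proof.* Choose $R$ such that $G(a,u)=0$ for all $u\ge R$ and all $a$ near $\kappa c$. Replacing $U$ by $\min(U,R)$ can only lower the left side, and leaves $G(a,U)$ unchanged. The new $U$ is uniformly continuous, so $N^{-1}\sum_jU(x_j)=\int U\rho_X+o(1)$, uniformly in $X$. By (4) and (6), for small fixed $\varepsilon$,
$$
\begin{aligned}
\frac1N\Big\langle\kappa T+\sum_jU(x_j)-W\Big\rangle
&\ge\Big\langle\int\big(\kappa(c-\varepsilon)\rho_X^q-I\rho_X^2+U\rho_X\big)\Big\rangle-o(1)\\
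&\ge\int G\big(\kappa(c-\varepsilon),U\big)-o(1).
\end{aligned}
$$
The last integrand is continuous in $(\varepsilon,x)$ and vanishes outside a fixed compact set. Let $N\to\infty$, then $\varepsilon\to0$. ∎

Taking $\kappa=1$ and $U=V-\lambda$, and using (2), gives $\liminf E(N)/N\ge E^{\rm TF}$.

## 4. The upper bound

In this section $w$ can be any real function in $L^1\cap L^\infty$, and $0<\beta<1/d$.

Let $u_1,\dots,u_N\in H^1$ be orthonormal with compact support, and put $r_N=N^{-1}\sum|u_i|^2$. Their Slater determinant has energy
$$
\frac{\langle H_N\rangle}N=\frac{\hbar^2}N\sum_i\|\nabla u_i\|_2^2+\int Vr_N-\frac12\int r_N\,(w_N*r_N)+O(N^{d\beta-1}). \tag{7}
$$
The error is the exchange term. It is at most $\|w_N\|_\infty/(2N)$ in absolute value, because $\iint|\sum_iu_i(x)\overline{u_i(y)}|^2\,dx\,dy=N$.

Let $\rho$ be a probability density taking values $\rho_\alpha>0$ on finitely many cubes of a grid of fixed side $L$, and vanishing elsewhere. Choose integers $N_\alpha$ with sum $N$ and $N_\alpha/N\to\rho_\alpha L^d$. In cube $\alpha$, take the first $N_\alpha$ Dirichlet eigenfunctions, extended by zero. By (3), the kinetic term in (7) tends to $c\int\rho^q$.

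Moreover, $r_N\to\rho$ in $L^2$. It suffices to check this on the unit cube, where $|u_\nu|^2=\prod_i(1-\cos2\pi\nu_ix_i)$. The functions $|u_\nu|^2-1$ are uniformly bounded, and two of them are orthogonal if their indices differ in every coordinate. The first $n$ indices have size $O(n^{1/d})$, so each shares a coordinate with $O(n^{1-1/d})$ of them. Summing over these indices,
$$
\Big\|\frac1n\sum_\nu|u_\nu|^2-1\Big\|_2^2=O(n^{-1/d}).
$$

Since $\|w_N\|_1=\|w\|_1$ and $w_N*\rho\to2I\rho$ in $L^2$, formula (7) now gives $\limsup E(N)/N\le\mathcal E[\rho]$.

Finally, let $\rho$ be the average of $\rho_*$ over the cubes. As $L\to0$, it converges to $\rho_*$ in $L^1\cap L^q$, with support in a fixed ball. So $\mathcal E[\rho]\to E^{\rm TF}$. **This proves Theorem 1(a).** ∎

## 5. Convergence of states

Assume the hypotheses of Theorem 1(b).

**Step 1: perturb the Hamiltonian.** Let $\varphi\in C_c(\mathbb R^d)$ be real and let $s>0$ be small. Put
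$$
U_s=V-\lambda-s\varphi,\qquad t_s=\theta\big((1-s)c,U_s\big).
$$
Using $t_s$ as a trial value in the definition of $G(c,V-\lambda)$ gives
$$
G\big((1-s)c,U_s\big)\ge G(c,V-\lambda)-s\,(c\,t_s^q+\varphi t_s).
$$
Apply Proposition 2 with $\kappa=1-s$ and $U=U_s$, that is, to the operator $H_N-\lambda N-s\big(T+\sum_j\varphi(x_j)\big)$. By part (a) and (2), $\langle H_N\rangle/N-\lambda\to\int G(c,V-\lambda)$. Cancelling this term and dividing by $s$,
$$
\limsup_{N\to\infty}\frac1N\Big\langle T+\sum_j\varphi(x_j)\Big\rangle\le\int(c\,t_s^q+\varphi t_s).
$$
By Section 2, the $t_s$ are uniformly bounded, have support in a fixed ball, and tend to $\rho_*$ almost everywhere as $s\to0$. Hence
$$
\limsup_{N\to\infty}\frac1N\Big\langle T+\sum_j\varphi(x_j)\Big\rangle\le\int(c\rho_*^q+\varphi\rho_*)=\int_A\big(|p|^2+\varphi(x)\big)\,dz. \tag{8}
$$

**Step 2: pass to phase space.** We use the standard coherent-state identities (cf. [FLS, Section 2]). For $u\in H^1$, Plancherel's theorem in $p$ and $\int f\nabla f=0$ give
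$$
\begin{aligned}
N\int\varphi(x)\,|\langle f_z,u\rangle|^2dz&=\iint\varphi(y-b\xi)f(\xi)^2|u(y)|^2\,d\xi\,dy,\\
N\int|p|^2|\langle f_z,u\rangle|^2dz&=\hbar^2\|\nabla u\|_2^2+\frac{\hbar^2}{b^2}\|\nabla f\|_2^2\,\|u\|_2^2 .
\end{aligned}
$$
Sum these over the spectral decomposition of the one-body density matrix of $\Psi_N$, which has trace $N$. Writing $m_N=m_N^{(1)}$ and using $\hbar\ll b\ll1$, we turn (8) into
$$
\limsup_{N\to\infty}\int\big(|p|^2+\varphi(x)\big)(m_N-\mathbf 1_A)\,dz\le0. \tag{9}
$$
The first identity also holds for $\varphi=1$, where it says $\int|f_z\rangle\langle f_z|\,dz=1/N$. Together with $\|\mathfrak a(f_z)\|=1$, this gives
$$
0\le m_N^{(k)}\le1,\qquad\int m_N^{(k)}\,dz_k=\frac{N-k+1}N\,m_N^{(k-1)},\qquad m_N^{(0)}=1. \tag{10}
$$

**Step 3: one particle.** By (9) with $\varphi=0$ and by (1), the densities $\rho_{m_N}$ are bounded in $L^q$. So (9) extends by density to all real $\varphi\in L^{q/(q-1)}$.

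Take $\varphi=-p_F^2$. The integrand in (9) is now nonnegative everywhere. In particular,
$$
\int_A(p_F^2-|p|^2)(1-m_N)\,dz\to0 .
$$
The weight is positive on $A$, and $\int_Adz=1$. Thus $m_N\to1$ in measure on $A$, and $\int_Am_N\,dz\to1$. Since $\int m_N\,dz=1$, we get $\int_{A^c}m_N\,dz\to0$.

**Step 4: $k$ particles.** By symmetry and (10), the mass of $m_N^{(k)}$ outside $A^k$ is at most $k\int_{A^c}m_N\,dz$, and its total mass tends to $1$. Since $0\le m_N^{(k)}\le1$,
$$
\int\big|m_N^{(k)}-\mathbf 1_{A^k}\big|=1-\int m_N^{(k)}+2\int_{(A^k)^c}m_N^{(k)}\longrightarrow0 .
$$
**This proves Theorem 1(b).** ∎

## 6. Complement: all exponents $\beta<1/d$

Define $\|w\|_*=\sum_{\alpha\in\mathbb Z^d}\|w\|_{L^2(\alpha+[0,1)^d)}$. For $d\le2$, the Sobolev inequality on a cube gives $\|w\|_*\le C(\|w\|_1+\|\nabla w\|_1)$. So $\|w\|_*$ is finite under the hypotheses of [G], which include $\nabla w\in L^1$.

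**Theorem 3.** *Theorem 1 holds for all $0<\beta<1/d$ if the Lipschitz condition is replaced by $\|w\|_*<\infty$.*

Only here do we use the Lieb–Thirring inequality [LSe, Chapter 4]: if $\Phi$ is an $n$-particle state and $\sigma$ is the probability density of $x_1$ under $|\Phi|^2$, then $n^q\int\sigma^q\le C\|\nabla\Phi\|_2^2$.

*Proof.* The restriction on $\beta$ and the Lipschitz condition were used only for (6). Choose $\hbar\ll\ell\ll N^{-\beta}$ and put $K=1+\langle T\rangle/N$. It suffices to show that for each $\delta>0$, all large $N$ and all states,
$$
\frac{\langle W\rangle}N\le I\Big\langle\int\rho_X^2\Big\rangle+\delta K. \tag{11}
$$
Indeed, the proof of Proposition 2 then runs with $\kappa-\delta$ in place of $\kappa$ and an extra error $\delta$, and we let $\delta\to0$ at the end.

By (4) and $t^2\le t+t^q$, every grid of side at least $\hbar$ satisfies
$$
\Big\langle\int\rho_X^2\Big\rangle\le CK. \tag{12}
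$$

Suppose first that $w\in C_c$. Apply (5) with $\eta=0$ and with $M_\alpha$ the supremum of $w_N$ on the difference set $Q_\alpha-Q_0$. Then $\ell^d\sum M_\alpha\to2I$, as a Riemann sum of mesh $\ell N^\beta\to0$. With (12), this proves (11).

A general $w$ can be approximated in $\|\cdot\|_*$, hence in $L^1$, by even nonnegative $\tilde w\in C_c$. Since $w\le\tilde w+|w-\tilde w|$, it remains to prove, for $g\ge0$ and $g_N=N^{d\beta}g(N^\beta\cdot)$, that
$$
\langle g_N(x_1-x_N)\rangle\le C\|g\|_*K. \tag{13}
$$

Let $n=\lfloor N/2\rfloor$ and $Y=(x_{n+1},\dots,x_N)$. Let $\sigma_Y$ be the conditional density of $x_1$ given $Y$ under $|\Psi|^2$, and put
$$
h_Y=\frac1{N-n}\sum_{j>n}g_N(\cdot-x_j).
$$
By symmetry, the left side of (13) equals $\langle\int h_Y\sigma_Y\rangle$.

Apply Lieb–Thirring to the normalized function $\Psi(\cdot,Y)$ and average over $Y$. This gives $\langle\int\sigma_Y^q\rangle\le C\langle T\rangle/N$, and so $\langle\|\sigma_Y\|_2^2\rangle\le CK$.

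To bound $h_Y$, use the grid of side $\ell'=N^{-\beta}$. On this grid,
$$
\|h_Y\|_{L^2(Q_\alpha)}\le\frac2N\sum_{\alpha'}n_{\alpha'}\|g_N\|_{L^2(Q_{\alpha-\alpha'}-Q_0)},\qquad
\sum_\alpha\|g_N\|_{L^2(Q_\alpha-Q_0)}\le2^d(\ell')^{-d/2}\|g\|_* .
$$
Young's inequality on $\mathbb Z^d$ gives $\|h_Y\|_2^2\le C\|g\|_*^2\int\rho_X^2$. Now (12) and Cauchy–Schwarz give (13). ∎

## 7. Complement: adding a repulsion

Let $v\in L^1\cap L^\infty$ be real with $\hat v\ge0$. Put $J=\frac12\int v$ and $v_N=N^{d\beta}v(N^\beta\cdot)$, and define
$$
H_N^v=H_N+\frac1N\sum_{j<k}v_N(x_j-x_k),\qquad\mathcal E^v[\rho]=\mathcal E[\rho]+J\int\rho^2 .
$$
Let $E^v(N)$ and $e^v$ be the corresponding infima.

**Theorem 4.**

*(a) Let $V,w,\beta$ be as in Theorem 1 or Theorem 3. If $d=2$, or if $d=1$ and $w=0$, both conclusions of Theorem 1 hold for $H_N^v$ and $\mathcal E^v$.*

*(b) Let $d=1$ and $V=x^2$. There are compactly supported Lipschitz functions $v,w\ge0$, with $\hat v\ge0$, such that $\limsup E^v(N)/N<e^v$ for every $0<\beta<1$.*

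The example in (b) satisfies all hypotheses of [G, Theorem 1.25]. It is a counterexample whichever positive value is assigned to $c$.

*Proof of (a).* The integrands of $\mathcal E$ and $\mathcal E^v$ are strictly convex in these cases. Pointwise minimization shows that $\mathcal E^v$ has a unique minimizer, given by
$$
qc\rho_*^{q-1}+2(J-I)\rho_*=(\lambda-V)_+ ,
$$
with $\lambda$ chosen to give mass one. It is continuous with compact support.

Put $V'=V+2J\rho_*$. Then $qc\rho_*^{q-1}-2I\rho_*=(\lambda-V')_+$. So $\rho_*$ also minimizes the purely attractive functional with potential $V'$, and that minimum is $e^v+J\int\rho_*^2$. Let $H_N'$ be the purely attractive Hamiltonian with potential $V'$.

We use Onsager's argument. Since $v$ is bounded and $\hat v\ge0$, we have $\hat v\in L^1$, so we may take $v$ continuous. Expand the inequality $\iint v_N(x-y)\,d\omega(x)\,d\omega(y)\ge0$ for $\omega=N^{-1}\sum_j\delta_{x_j}-\rho_*$. Using $v_N(0)=o(N)$ and the uniform convergence $v_N*\rho_*\to2J\rho_*$, we obtain
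$$
H_N^v\ge H_N'-NJ\int\rho_*^2-o(N). \tag{14}
$$
The energy asymptotics for $H_N'$ give $\liminf E^v(N)/N\ge e^v$. Section 4, applied to $w-v$, gives the matching upper bound.

By (14), approximate ground states of $H_N^v$ are then approximate ground states of $H_N'$. Their Husimi functions therefore converge as claimed. ∎

*Proof of (b).* We let the density oscillate on the scale of the interaction. This instability is known for classical fluids from Gates and Penrose [GP].

Let $\Lambda(x)=(1-|x|)_+$, and for $\mu>0$ set
$$
v=\mu\Lambda,\qquad w(x)=\mu\big(\Lambda(2x-4)+\Lambda(2x+4)\big),\qquad D=v-w.
$$
Since $\int\Lambda(x)e^{-i\xi x}dx=\big(\sin(\xi/2)/(\xi/2)\big)^2$, we have $\hat v\ge0$ and
$$
\int D=0,\qquad\int D(x)e^{\pm2\pi ix}dx=-\frac{4\mu}{\pi^2}. \tag{15}
$$
Thus $I=J$ and $e^v\ge0$.

Fix a real $u\in C_c^\infty$ with $\|u\|_2=1$. Let $\psi_N=C_Nu(x)\cos(\pi N^\beta x)$ be normalized in $L^2$. Then $C_N^2\to2$, and
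$$
r_N:=\psi_N^2=\tfrac12C_N^2\,u^2\big(1+\cos(2\pi N^\beta x)\big).
$$
Following March and Young [MY], put $F_N(x)=\int_{-\infty}^xr_N$ and use the orbitals $\psi_Ne^{2\pi ijF_N}$, $1\le j\le N$. The substitution $y=F_N(x)$ shows that they are orthonormal. Each has density $r_N$.

The kinetic and potential terms in (7) sum to at most
$$
N^{-2}\|\psi_N'\|_2^2+4\pi^2\int r_N^3+\int x^2r_N\le C+o(1),
$$
where $C$ depends only on $u$. By (15), the rescaled interaction $D_N=v_N-w_N$ satisfies
$$
D_N*r_N=-\frac{4\mu}{\pi^2}\,u^2\cos(2\pi N^\beta x)+o(1)\quad\text{in }L^2 .
$$
Formula (7), applied to $w-v$, and the Riemann–Lebesgue lemma give
$$
\limsup_{N\to\infty}\frac{E^v(N)}N\le C-\frac{\mu}{\pi^2}\int u^4 .
$$
This is negative for large $\mu$. ∎
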